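\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbb M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sW}{\mathsf W}

\begin{document}
\title{Tangent spaces of local models and a proof of the conjecture on very good Hodge embeddings}
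\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$, we bound the loop rotation weights on the tangent spaces of the special fiber of any parahoric local model of Hodge type. From this bound we deduce the conjecture of Kisin, Pappas and Zhou that every good integral Hodge embedding is very good.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $(G,\{\mu\},\cG)$ be a local model triple over $\mathbb Q_p$, and let $\bM$ be its local model. An integral Hodge embedding $\cG\hookrightarrow\GL(\Lambda)$ is called good if it embeds $\bM$ in a Grassmannian. Kisin and Pappas \cite{KP} used such embeddings to deform $p$-divisible groups with tensors, and thereby to study Shimura varieties with parahoric level structure. Their construction requires the tensors defining $\cG$ to be horizontal for a canonical connection, at every point of the special fiber $\bM_k$. Hoff \cite[Remark 2.29]{Ho} observed that this had not been proved. Kisin, Pappas and Zhou then called an embedding \emph{very good} when the requirement holds, and conjectured in \cite[\S1.2]{KPZ} that every good embedding is very good. The condition is also a hypothesis in \cite[\S7.1]{PR2} and, for $p=2$, in \cite{Ya}.

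The known cases of the conjecture come from \cite{KPZ}. Endomorphisms are always horizontal, and all tensors are horizontal if the tangent spaces of $\bM_k$ are spanned by smooth formal curves. This spanning property is proved there for Weil restrictions of reductive group schemes outside type $D^{\mathbb H}$, by showing that curves attain an upper bound derived from the lattice conditions of Finkelberg and Mirkovi\'c \cite{FM}. It already fails for an Iwahori group scheme of $\GL_2$ over a ramified quadratic extension. At general parahoric level, \cite{KPZ} produces very good embeddings from specially constructed lattices, with further restrictions on the representation in certain cases of types $A$ and $D$. This suffices for the existence of integral models of abelian type, but leaves the conjecture open.

Our starting point is the work of Besson, Hong and Yu \cite{BHY}. They grade the tangent space of a Schubert scheme by loop rotation, and read off the degrees that can occur by substituting $1+\epsilon Xt^{-n}$ into the lattice conditions. They also show that the resulting bound need not be attained by the Schubert variety. We apply their method to $\bM_k$ in Proposition \ref{prop_degree}, and we use the outcome only as an inequality. Our main result, Theorem \ref{thm_main}, is that
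\[
\text{every good integral Hodge embedding is very good.}
\]
There is no restriction on the parahoric subgroup, the ramification, the representation or the lattice.

The proof has two steps. The obstruction to horizontality is built from Frobenius, so its weights are divisible by $p$. This disposes of all real root directions. For an imaginary direction of degree $pd$, the bound on the tangent space forces the admissible set to be large compared with $d$. Theorems of Haines and He \cite{HH} then show that, up to degree $d$, the universal modification of $\Lambda$ involves only one division by $p$, and one division is harmless. As a consequence, the results of \cite{KP} that \cite{KPZ} restricted to very good embeddings hold for all good embeddings; see Corollary \ref{cor_KP}.

\section{Notation and preliminaries}

\subsection{}
Put $k=\overline{\mathbb F}_p$, $\cO=W(k)$ and $K=\cO[1/p]$. On Witt vectors, $\varphi$ is the Frobenius, $\mathsf v$ is the Verschiebung and $[a]$ is the Teichm\"uller lift.

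We follow the setting of \cite[\S3]{KPZ}. Thus $G$ is a connected reductive group over $\mathbb Q_p$, $\mu$ is a minuscule cocharacter with reflex field $E$, and $\cG$ is a Bruhat--Tits group scheme whose neutral component is parahoric. The local model $\bM$ is flat and projective over $\cO_E$, and its geometric special fiber $\bM_k$ is reduced.

An \emph{integral Hodge embedding} is a closed immersion $\cG\hookrightarrow\GL(\Lambda)$ such that $V=\Lambda[1/p]$ is a minuscule representation, $G$ contains the scalars, and $\mu$ acts on $V$ with weights $0$ and $1$. It is \emph{good} if the induced map from $\bM$ to the Grassmannian of $\Lambda$ is a closed immersion. We fix a good embedding and write $\Fil\subset\Lambda\otimes\cO_{\bM}$ for the tautological subbundle. Put $\breve\Lambda=\Lambda\otimes\cO$ and $\breve V=V\otimes K$. The symbol $\Lambda^\otimes$ denotes the sum of the tensor constructions on $\Lambda$ and its dual.

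\subsection{}\label{ss_connection}
Let $A$ be a complete Noetherian local ring with residue field $k$, and let $\widehat W(A)\subset W(A)$ be Zink's ring. A direct summand $\Fil\subset\Lambda\otimes A$ has a preimage $M_1$ in $M=\Lambda\otimes\widehat W(A)$. To this pair, \cite[\S5.1]{KPZ} attaches a free $\widehat W(A)$-module $\widetilde M_1$ with a map $\widetilde M_1\to\varphi^*M$, compatibly with base change. We use this construction in coordinates.

Let $\Lambda_x\subset\breve\Lambda$ be the preimage of the fiber of $\Fil$ at the closed point $x$. Choose a decomposition $\breve\Lambda=L\oplus L'$ with $\Lambda_x=L\oplus pL'$. We regard elements of $\Hom(L,L')$ as endomorphisms that kill $L'$. Then $\Fil$ is the graph of some $X\in\Hom(L,L')\otimes\fm_A$. Any lift $\widehat X\in\Hom(L,L')\otimes\widehat W(\fm_A)$ gives a normal decomposition of $(M,M_1)$, hence an isomorphism
\begin{equation}\label{eq_iota}
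\iota_{\widehat X}:\varphi^*\Lambda_x\otimes_{\cO}\widehat W(A)\xrightarrow{\ \sim\ }\widetilde M_1 .
\end{equation}
Its composite with $\widetilde M_1\to\varphi^*M$ is $1+\varphi(\widehat X)$.

Suppose that $pA=0$ and $\fm_A^2=0$. Then the Teichm\"uller map is additive on $\fm_A$, and the \emph{connection isomorphism} of \cite[Lemma 5.1.15]{KPZ} is
\[
c=\iota_{[X]}.
\]
Indeed, $c$ comes from Zink's extension of $\mathsf v^{-1}$ to $\widehat W(\fm_A)$ for the trivial divided powers. This extension kills Teichm\"uller lifts, so the change of normal decomposition by $1+[X]$ induces the identity.

Now let $A$ be the completed local ring of $\bM\otimes\cO_{\breve E}$ at a $k$-point $x$, and let $s\in\Lambda^\otimes$ be fixed by $\cG$. There is a unique $\tilde s\in\widetilde M_1^{\otimes}$ that equals $s$ after inverting $p$; see \cite[Corollary 3.2.11]{KP} and \cite[\S5.2]{KPZ}. Its specialization at $x$ is $s\in(\varphi^*\Lambda_x)^\otimes$.

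\begin{definition}[{\cite[\S5.2]{KPZ}}]
The tensor $s$ is \emph{horizontal} at $x$ if $c(s\otimes1)=\tilde s$ over $\widehat W(\cO_{\bM_k,x}/\fm_x^2)$. The embedding is \emph{very good} if $\cG$ is cut out by tensors that are horizontal at every $x\in\bM(k)$.
\end{definition}

\subsection{}\label{ss_loop}
Over $K$, the simply connected cover of the derived group of $G$ is a product of groups $\Res_{F/K}H$ with $H$ absolutely simple. The factors on which $\mu$ is trivial do not contribute to $\bM$. From now on, a \emph{factor} means one of the others.

For such a factor, $H$ is quasi-split, and it is of classical type by \cite[1.3.9]{De}. It is not a triality form. Otherwise $V$ would contain all three $8$-dimensional representations, and $\mu$ has three weights on one of them. Hence $H=(\Res_{F'/F}H_0)^\sigma$, where $H_0$ is a split simply connected classical group over $\cO$ and $\sigma$ is a pinned automorphism of order $[F':F]\le2$. Let $T_0\subset B_0$ be the torus and Borel subgroup of the pinning, and let $U_0^-$ be the opposite unipotent subgroup. Fix a uniformizer $\varpi$ of $F'$. If $\sigma\ne1$, we take $\sigma\varpi=-\varpi$ and put $\sigma u=-u$. For an $\cO$-algebra $B$, define
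\begin{align*}
\cL(B)&=H_0\big(B(\!(u)\!)\big)^\sigma,\\
I(B)&=\{g\in H_0(B[\![u]\!])^\sigma : g(0)\in B_0(B)\},\\
N(B)&=\{g\in H_0(B[u^{-1}])^\sigma : g(\infty)\in U_0^-(B)\}.
\end{align*}
We use the same letters for the products over all factors. The multiplication $N\times I\to\cL$ is an open immersion. The ind-scheme $\Fl=\cL_k/I_k$ is the union of its reduced Schubert varieties. For these facts see \cite{Fa}, \cite[Theorem 6.1]{PR1} and \cite[\S3]{HLR}.

As in \cite{PZ}, the substitution $u\mapsto\varpi$ defines homomorphisms
\[
\cL(\cO)\to G(K),\qquad N(B)\to G(B[1/p]),\qquad g\mapsto g^\sharp .
\]
We choose the pinnings so that $I(\cO)^\sharp$ lies in an Iwahori subgroup $\mathcal I\subset\cG(\cO)$ of $G(K)$.

Let $\alpha_i$ ($i\in\Delta$) be the simple affine roots and $r_i$ the simple reflections. Put $Q=\bigoplus\mathbb Z\alpha_i$ and $Q^+=\bigoplus\mathbb Z_{\ge0}\alpha_i$, and write $\gamma\le\beta$ if $\beta-\gamma\in Q^+$. Real roots are primitive in $Q$. The positive imaginary roots are the $n\delta$ with $n\geq1$, where $\delta=\sum a_i\alpha_i$ is the null root of one factor. The root space of $-n\delta$ lies in $u^{-n}\Lie T_0$. The vector $\delta$ is primitive, and $a_i\le2$ because $H_0$ is classical \cite[\S4.8]{Kac}.

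The adjoint torus and loop rotation give an action of $\mathbb G_m^\Delta$ on $\cL$. It preserves $I$, $N$ and the double cosets of $I$. We normalize it so that it extends to an action of $\mathbb A^\Delta$ contracting $N$ to $1$.

\subsection{}
Let $\widetilde\sW$ be the Iwahori--Weyl group of $G_K$ and $\sW_0$ the finite Weyl group, with longest element $w_0$. Let $\sW_a$ be the group generated by the $r_i$. Each $w\in\sW_a$ has a representative $\dot w\in\cL(\cO)$ normalizing the torus. For a dominant translation $\lambda$, put
\[
\Adm(\lambda)=\{w\in\widetilde\sW: w\le t^{\lambda'}\text{ for some }\lambda'\in\sW_0\lambda\},\qquad \Adm^J(\lambda)=\sW_J\Adm(\lambda)\sW_J ,
\]
where $\sW_J=\langle r_i:i\in J\rangle$ is finite. With $\lambda^*=-w_0\lambda$ we have $\Adm(\lambda^*)=\Adm(\lambda)^{-1}$. The dominance order is written $\preceq$.

\begin{theorem}\label{thm_HH}
Let $\lambda,\lambda'$ be dominant.
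\begin{enumerate}
\item $\Adm^J(\lambda)\Adm^J(\lambda')=\Adm^J(\lambda+\lambda')$.
\item For an irreducible affine diagram $\Delta$, $\Adm(\lambda)=\bigcap_{i\in\Delta}\Adm^{\Delta\setminus\{i\}}(\lambda)$.
\item If $\lambda'\preceq\lambda$, then $\Adm(\lambda')\subset\Adm(\lambda)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorems 1.4 and 1.5]{HH}; part (1) goes back to Zhu and He \cite[Theorem 5.1]{He}. Part (3) follows from \cite[Theorem 1.3 and the proof of Proposition 4.1]{HH}.

From now on, $\lambda$ is the dominant translation attached to $\mu$, normalized so that Theorem \ref{thm_fiber} holds. Conventions differ by replacing $\mu$ with $z\mapsto z\mu(z)^{-1}$, which does not change $\lambda+\lambda^*$. Let $\tau$ be the length zero element with $\Adm(\lambda)\subset\sW_a\tau$, and put $\Lambda_\tau=\dot\tau\breve\Lambda$. This lattice is stable under $\mathcal I$. Let $\mathbf o$ be a point of the closed base alcove that defines $\cG^\circ$, and let $\mathcal P\subset\cL_k$ be the parahoric subgroup of the point $\tau\mathbf o$. The special fiber has the following description.

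\begin{theorem}\label{thm_fiber}
The scheme $\bM_k$ is the reduced union of the Schubert varieties $\overline{I\dot w\mathcal P/\mathcal P}$ in $\cL_k/\mathcal P$, for $w\in\Adm(\lambda)\tau^{-1}$. For such $w$ and $b\in I(\cO)$, the preimage in $\breve\Lambda$ of the fiber of $\Fil$ at the point $\bar b\dot w$ is $(b\dot w)^\sharp\Lambda_\tau$.
\end{theorem}

The first assertion is due to Pappas--Zhu \cite{PZ} and Levin \cite{Le}; see \cite[\S3]{KPZ}. The second expresses the equivariant identification of this union with the admissible locus in the Witt vector flag variety, which matches the points labelled by the same $w$; see \cite[\S3]{Zh} and \cite[\S\S3, 6]{AGLR}.

Let $Z\subset\Fl$ be the preimage of $\bM_k$. It is smooth over $\bM_k$, hence reduced. It is the union of the cells $I\dot wI/I$ for $w$ in a finite set $\Omega\subset\sW_a$. We pull $\Fil$ back to $Z$. Theorem \ref{thm_fiber} gives, for $w\in\Omega$,
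\begin{equation}\label{eq_fil}
g\in I(\cO)\dot wI(\cO)\ \Longrightarrow\ p\breve\Lambda\subset g^\sharp\Lambda_\tau\subset\breve\Lambda\ \text{ and }\ g^\sharp\Lambda_\tau/p\breve\Lambda=\Fil_{\bar g}.
\end{equation}

\section{Tangent spaces of local models: lattice conditions}

\subsection{}
Fix $x\in\Omega$, and put
\[
Z_x=\{n\in N_k:\dot xn\in Z\}.
\]
This is a reduced affine open neighborhood of $\dot x$ in $Z$. For $z\in\mathbb G_m^\Delta$, the elements $z\cdot\dot x$ and $\dot x$ differ on the left by an element of the torus of $I$. Thus
\begin{equation}\label{eq_stable}
\dot x\,(z\cdot n)\in I\cdot\big(z\cdot(\dot xn)\big),
\end{equation}
and this holds over $\cO$ as well as over $k$. In particular $Z_x$ is stable under $\mathbb G_m^\Delta$, and its coordinate ring is graded:
\[
R=\bigoplus_{\beta\in Q^+}R_\beta,\qquad R_0=k,\qquad \fm=\bigoplus_{\beta\ne0}R_\beta .
\]
The cotangent space $\fm/\fm^2$ is a quotient of the dual of $\Lie N_k$, so its degrees are positive roots.

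\subsection{}
Consider one factor, with $H_0$ of rank $\ell$. Identify its apartment with $X_*(T_0)_{\mathbb R}^\sigma$, using the valuation of $u$. Its translations in $\sW_a$ then form the lattice $X_*(T_0)$ if $\sigma=1$, and the lattice of all $\zeta+\sigma\zeta$ with $\zeta\in X_*(T_0)$ otherwise. In the usual coordinates, put
\[
\kappa=2(\mathbf e_1-\mathbf e_{\ell+1})\ \text{ in type }A_\ell,\qquad \kappa=2\mathbf e_1\ \text{ in types }B_\ell,\ C_\ell,\ D_\ell .
\]
In every case $\kappa$ is a nonzero dominant translation in $\sW_a$. In twisted type $A$ take $\zeta=\mathbf e_1-\mathbf e_{\ell+1}$, and in twisted type $D$ take $\zeta=\mathbf e_1+\mathbf e_\ell$.

Let $\nu$ be the component of $\lambda+\lambda^*$ in this factor. It is a dominant translation in $\sW_a$, and $\nu^*=\nu$. Let $m$ be its first coordinate, that is, its pairing with the highest weight of the standard representation $V_0$ of $H_{0,k}$.

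The next lemma adapts the argument of \cite[Lemma 4.3 and Theorem 4.5]{BHY} to an arbitrary fixed point and parahoric level; compare also \cite[\S4]{KPZ}.

\begin{lemma}\label{lem_lattice}
If $(\fm/\fm^2)_{n\delta}\ne0$, where $\delta$ is the null root of this factor, then $2n\le m$.
\end{lemma}

\begin{proof}
For a point $\mathbf a$ of the apartment and $r\in\mathbb R$, consider the lattice
\[
\cV_{\mathbf a,r}=\bigoplus_\chi u^{\lceil r-\langle\mathbf a,\chi\rangle\rceil}V_{0,\chi}[\![u]\!],
\]
where $\chi$ runs over the weights of $V_0$. It is stable under the parahoric subgroup of $\mathbf a$, and $\dot w\cV_{\mathbf a,r}=\cV_{w\mathbf a,r}$ for $w\in\sW_a$. Put $\cV=\cV_{\tau\mathbf o,0}$.

Let $w=t^{\lambda'}\tau^{-1}$ with $\lambda'\in\sW_0\lambda$. The point $w\tau\mathbf o$ is the translate of $\mathbf o$ by $\lambda'$, up to a fixed sign. The numbers $\langle\lambda',\chi\rangle$ lie in an interval of length $m$ that does not depend on $\lambda'$. Hence there is an $I$-stable lattice $\cV''=\cV_{\mathbf o,r}$ such that
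\begin{equation}\label{eq_lattice}
u^m\cV''\subset g\cV\subset\cV''
\end{equation}
for all $g\in I\dot w\mathcal P$ and all such $w$. This is a closed condition on $\Fl$. These orbits are dense in the reduced scheme $Z$, so \eqref{eq_lattice} holds on $Z$ scheme-theoretically.

By assumption, $\dot x(1+\epsilon hu^{-n})$ is a $k[\epsilon]$-point of $Z$ for some nonzero $h\in\Lie T_{0,k}$. Put $\cV'=\dot x^{-1}\cV''$. The two inclusions in \eqref{eq_lattice} give
\[
hu^{-n}\cV\subset\cV',\qquad hu^{m-n}\cV'\subset\cV .
\]
Therefore $h^2u^{m-2n}\cV\subset\cV$. Since $p$ is odd, $h$ acts on $V_0$ by a nonzero diagonal matrix. It follows that $m\ge2n$.
\end{proof}

\begin{proposition}\label{prop_degree}
Let $0\ne\beta\in Q^+$, and suppose that $(\fm/\fm^2)_{p^i\beta}\ne0$ for some $i\ge1$. Then $\beta=d\delta$ for the null root $\delta$ of some factor and some integer $d\geq 1$, and
\[
2d\,\kappa\preceq\lambda+\lambda^*,
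\]
where $\kappa$ is attached to that factor.
\end{proposition}

\begin{proof}
The root $p^i\beta$ is not primitive, so it is imaginary. As $\delta$ is primitive, $\beta=d\delta$ with $d$ an integer. Lemma \ref{lem_lattice} gives $m\ge2p^id\ge4d$.

Average $\nu$ over the stabilizer of $\kappa$ in the Weyl group of $H_0$. The result is $\frac m2\kappa$; in type $A$ this uses $\nu^*=\nu$. Since $\nu$ is dominant, $\nu-\frac m2\kappa$ is a nonnegative real combination of simple coroots. The same is then true of $\nu-2d\kappa$. This element lies in the translation lattice of $\sW_a$, so $2d\kappa\preceq\nu$. Finally $\nu\preceq\lambda+\lambda^*$, because the other components of $\lambda+\lambda^*$ are dominant elements of their coroot lattices.
\end{proof}

\section{Horizontality of the tensors}

\subsection{}
Replace $B[u^{-1}]$ by $B[\![u^{-1}]\!]$ in the definition of $N$. The result is a pro-unipotent group scheme over $\cO$. Its coordinate ring
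\[
P=\bigoplus_{\beta\in Q^+}P_\beta
\]
is a polynomial ring on homogeneous variables, and each $P_\beta$ is free of finite rank. The ring $R$ is a graded quotient of $P/p$.

Modulo the span of the $P_\gamma$ with $\gamma\not\le\beta$, the universal point is a polynomial in $u^{-1}$, so we can apply $\sharp$ to it. Letting $\beta$ vary, we obtain a point
\[
\mathbf n=\sum_{\beta\in Q^+}\mathbf n_\beta,\qquad \mathbf n_\beta\in\End(\breve V)\otimes P_\beta,\qquad \mathbf n_0=1,
\]
of $G$ over the ring $\prod_\beta P_\beta[1/p]$. For $q\in N(\cO)$ we have an identity of polynomials in $z\in\mathbb A^\Delta$:
\begin{equation}\label{eq_orbit}
(z\cdot q)^\sharp=\sum_\beta\mathbf n_\beta(q)z^\beta .
\end{equation}

Let $x_i:\mathbb G_a\to N$ be the root subgroup of $-\alpha_i$, and write $x_i(y)^\sharp=\sum_e y^ef_i^{(e)}$ with $f_i^{(e)}\in\End(\breve V)$. Let $U_\beta$ be the $\cO$-span of the products
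\[
f_{i_1}^{(e_1)}\cdots f_{i_l}^{(e_l)},\qquad e_j\ge1,\qquad \textstyle\sum_je_j\alpha_{i_j}=\beta .
\]
Then $U_0=\cO$ and $U_\beta U_\gamma\subset U_{\beta+\gamma}$.

\begin{lemma}\label{lem_span}
The components of degree $\beta$ of $\mathbf n$ and of $\mathbf n^{-1}$ lie in $U_\beta\otimes P_\beta$.
\end{lemma}

\begin{proof}
Each word $i_1,\dots,i_l$ gives a morphism $(y_j)\mapsto x_{i_1}(y_1)\cdots x_{i_l}(y_l)$ to $N$, and hence a map $P_\beta\to\cO[y_1,\dots,y_l]$.

Let $f\in P_\beta/p$ be nonzero. It is nonzero on a finite subscheme of $N_k$ supported at $1$. This subscheme lies in some Schubert variety of $\Fl$, so $f$ is nonzero on the intersection of that variety with $N_k$. The morphism attached to a reduced word for this Schubert variety is an open part of its Demazure resolution, so it is dominant. Thus $f$ has nonzero pullback.

It follows that finitely many words give a map from $P_\beta$ to a free $\cO$-module which is injective modulo $p$. Such a map is split injective, so it stays injective after tensoring with $\End(\breve V)/U_\beta$. For every word, the pullback of $\mathbf n_\beta$ has coefficients in $U_\beta$ by definition. This proves the claim for $\mathbf n$. The claim for $\mathbf n^{-1}$ follows by expanding the geometric series.
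\end{proof}

\begin{lemma}\label{lem_denominator}
Let $\delta$ and $\kappa$ belong to one factor, and suppose that $2d\kappa\preceq\lambda+\lambda^*$. Then
\[
U_\gamma\Lambda_\tau\subset p^{-1}\Lambda_\tau\qquad\text{for all }\gamma\le d\delta .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm_fiber}, $p\breve\Lambda\subset\dot w\breve\Lambda\subset\breve\Lambda$ for $w\in\Adm(\lambda)$, where $\dot w$ is any representative in $G(K)$. The same holds for $\Lambda_\tau$, since conjugation by $\tau$ preserves $\Adm(\lambda)$. Theorem \ref{thm_HH}(1) gives $\Adm(\lambda+\lambda^*)=\Adm(\lambda)\Adm(\lambda)^{-1}$. Hence
\begin{equation}\label{eq_one_p}
g\Lambda_\tau\subset p^{-1}\Lambda_\tau\qquad\text{for }g\in\mathcal I\dot w\mathcal I,\ w\in\Adm(\lambda+\lambda^*).
\end{equation}

Consider a generator $f_{i_1}^{(e_1)}\cdots f_{i_l}^{(e_l)}$ of $U_\gamma$. All its letters belong to the given factor, and the letter $i$ occurs at most $da_i\le2d$ times. Let $w$ be the product of any subword of $r_{i_1}\cdots r_{i_l}$. We claim that $w\in\Adm(2d\kappa)$.

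The translation $t^\kappa$ has infinite order, so each simple reflection of the factor occurs in its reduced expressions. Thus $1$ and all the $r_i$ of the factor lie in $\Adm(\kappa)$. Let $J$ be the diagram of the factor with the node $i$ removed. Then
\[
w\in\big(\sW_J\{1,r_i\}\sW_J\big)^{2d}\subset\Adm^J(\kappa)^{2d}=\Adm^J(2d\kappa).
\]
This holds for every $i$, so the claim follows from Theorem \ref{thm_HH}(2). By Theorem \ref{thm_HH}(3), we get $w\in\Adm(\lambda+\lambda^*)$.

For $y\in\cO$, the element $x_i(y)^\sharp$ lies in $\mathcal I\cup\mathcal I\dot r_i^\sharp\mathcal I$. So for $y_1,\dots,y_l\in\cO$, the product $x_{i_1}(y_1)^\sharp\cdots x_{i_l}(y_l)^\sharp$ lies in $\mathcal I\dot w\mathcal I$ for some subword $w$. By \eqref{eq_one_p}, it maps $\Lambda_\tau$ into $p^{-1}\Lambda_\tau$. Since $k$ is infinite, so does each coefficient of this polynomial in the $y_j$. Our generator is one of these coefficients.
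\end{proof}

\subsection{}
We now compare $\mathbf n$ with the filtration near $\dot x$. Put
\[
\Lambda_x=\dot x^\sharp\Lambda_\tau,\qquad \mathbf g=\dot x^\sharp\,\mathbf n\,(\dot x^\sharp)^{-1},\qquad \mathcal F_\beta=\sum_{\gamma\le\beta}\dot x^\sharp U_\gamma\Lambda_\tau .
\]
By \eqref{eq_fil}, $\Lambda_x$ is the lattice of \S\ref{ss_connection}. We have $\mathcal F_0=\Lambda_x$, and Lemma \ref{lem_span} gives
\begin{equation}\label{eq_filtration}
(\mathbf g^{\pm1})_\gamma\,\mathcal F_\beta\subset\mathcal F_{\beta+\gamma}\otimes P_\gamma .
\end{equation}

Choose $L,L'$ as in \S\ref{ss_connection}. Over the completion $\widehat R=\prod_\beta R_\beta$, the bundle $\Fil$ is the graph of a series
\[
X=\sum_{\beta\ne0}X_\beta,\qquad X_\beta\in\Hom(L,L')\otimes R_\beta .
\]
A \emph{homogeneous lift} of $X$ is a series $\xi=\sum_{\beta\neq0}\xi_\beta$ in which $\xi_\beta\in\Hom(L,L')\otimes P_\beta$ lifts $X_\beta$. Given such a lift, define
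\begin{equation}\label{eq_h}
\mathbf h=\mathbf g^{-1}(1+\xi)=\sum_\beta\mathbf h_\beta,\qquad \mathbf h_\beta\in\End(\breve V)\otimes P_\beta,\qquad \mathbf h_0=1 .
\end{equation}

\begin{lemma}\label{lem_points}
Every $\bar q\in Z_x(k)$ has a lift $q\in N(\cO)$ such that $\mathbf h_\beta(q)\in\End(\Lambda_x)$ for all $\beta$ and all homogeneous lifts $\xi$.
\end{lemma}

\begin{proof}
Write $\dot x\bar q\in\bar b\dot wI(k)$ with $w\in\Omega$, and lift $\bar b$ to $b\in I(\cO)$. The element $\dot x^{-1}b\dot w$ reduces into the open subset $N\cdot I$ of $\cL$. As $\cO$ is local, it lies in $qI(\cO)$ for some $q\in N(\cO)$ lifting $\bar q$. By \eqref{eq_stable},
\[
\dot x\,(z\cdot q)\in I(\cO)\dot wI(\cO)\qquad\text{for all }z\in(\cO^\times)^\Delta .
\]

Let $g(z)=\sum_\beta\mathbf g_\beta(q)z^\beta$. This is a polynomial by \eqref{eq_orbit}. For $z\in(\cO^\times)^\Delta$, \eqref{eq_fil} says that $g(z)$ maps $\Lambda_x$ into $\breve\Lambda$, and that its image modulo $p$ is the fiber of $\Fil$ at the point $\bar z\cdot\bar q$ of $Z_x$. The reductions $\bar z$ are dense in $\mathbb A^\Delta_k$. Therefore $g(z)\in\Hom(\Lambda_x,\breve\Lambda)[z]$, and modulo $p$ its image lies in the pullback of $\Fil$ to $\mathbb A_k^\Delta$.

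Put $\xi(z)=\sum_\beta\xi_\beta(q)z^\beta$. The preimage of this pullback in $\breve\Lambda[\![z]\!]$ is $(1+\xi(z))\Lambda_x[\![z]\!]$. Hence $(1+\xi(z))^{-1}g(z)$ lies in $\End(\Lambda_x)[\![z]\!]$. Its constant term is $1$, so its inverse also lies in $\End(\Lambda_x)[\![z]\!]$. That inverse is $\sum_\beta\mathbf h_\beta(q)z^\beta$.
\end{proof}

\begin{proposition}\label{prop_lift}
There is a homogeneous lift $\xi$ with the following property. If $2d\kappa\preceq\lambda+\lambda^*$ for some factor, and $0\ne\gamma\le d\delta$, then
\[
p\,\mathbf h_\gamma\in\End(\Lambda_x)\otimes P_\gamma ,
\]
and the image of $p\,\mathbf h_\gamma$ in $\End(\Lambda_x)\otimes R_\gamma$ is zero.
\end{proposition}

\begin{proof}
For $\beta\ne0$, put
\[
E_\beta=\{e\in\Hom(L,L'):e\Lambda_x\subset\mathcal F_\beta\}.
\]
This module contains $p\Hom(L,L')$. Let $\bar E_\beta$ be its image in $\Hom(L,L')/p$.

Start with any homogeneous lift $\xi$. Let $\bar q\in Z_x(k)$, and let $q$ be as in Lemma \ref{lem_points}. From $1+\xi=\mathbf g\mathbf h$ we get
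\[
\xi_\beta(q)=\sum_{\gamma\le\beta}\mathbf g_\gamma(q)\mathbf h_{\beta-\gamma}(q).
\]
By \eqref{eq_filtration}, this operator lies in $E_\beta$. So $X_\beta(\bar q)\in\bar E_\beta$ for every $\bar q$. Since $R$ is reduced, $X_\beta\in\bar E_\beta\otimes R_\beta$. We may therefore choose a new homogeneous lift with $\xi_\beta\in E_\beta\otimes P_\beta$ for all $\beta$.

For this choice, \eqref{eq_h} and \eqref{eq_filtration} show that $\mathbf h_\gamma\Lambda_x\subset\mathcal F_\gamma\otimes P_\gamma$. For $\gamma$ as in the statement, Lemma \ref{lem_denominator} gives $\mathcal F_\gamma\subset p^{-1}\Lambda_x$. This proves the first assertion. By Lemma \ref{lem_points}, the reduction of $p\,\mathbf h_\gamma$ modulo $p$ vanishes at every point of $Z_x(k)$. The second assertion follows, again because $R$ is reduced.
\end{proof}

\subsection{}
It remains to pass to Witt vectors. For $\beta\in Q\otimes\mathbb Z[1/p]$, put
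\[
W(R)_\beta=\{(b_0,b_1,\dots)\in W(R): b_i\in R_{p^i\beta}\text{ for all }i\},
\]
where $R_\gamma=0$ for $\gamma\notin Q^+$. The Witt polynomials are weighted homogeneous, so these groups define a grading on each truncated Witt ring of $R$. In the limit, $W(\widehat R)$ is the product of the $\cO$-modules $W(R)_\beta$. Frobenius multiplies degrees by $p$. The ring $W(\widehat R)$ has no $p$-torsion, since $\widehat R$ is reduced. Let $\mathfrak w$ be the kernel of the graded map $W(\widehat R)\to W(R/\fm^2)$.

Write $\bar f$ for the image in $R$ of $f\in P$. Let $\psi:P\to W(R)$ be the $\cO$-algebra map that sends each homogeneous variable $Y$ to $[\bar Y]$. It preserves degrees.

\begin{lemma}\label{lem_witt}
Let $f\in P_\beta$ with $\beta\ne0$.
\begin{enumerate}
\item $\psi(f)\equiv[\bar f]$ modulo $\mathfrak w$.
\item If $\bar f=0$, then $\varphi\psi(f)=p\eta$ for some $\eta\in\mathfrak w\cap W(R)_{p\beta}$.
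\end{enumerate}
\end{lemma}

\begin{proof}
Products of two or more variables map into $\mathfrak w$, and so does $pY$, because $p[\bar Y]=\mathsf v[\bar Y^p]$. The Teichm\"uller map is additive on $\fm/\fm^2$. This proves (1).

If $\bar f=0$, then $\psi(f)=\mathsf v(\eta)$ with $\eta\in W(R)_{p\beta}$, and $\varphi\psi(f)=p\eta$. By (1), $\mathsf v(\eta)\in\mathfrak w$. Since $\mathsf v$ is injective on $W(R/\fm^2)$, we get $\eta\in\mathfrak w$.
\end{proof}

We can now prove the conjecture of Kisin, Pappas and Zhou.

\begin{theorem}\label{thm_main}
Let $p>2$, and let $\cG\hookrightarrow\GL(\Lambda)$ be a good integral Hodge embedding. Every tensor $s\in\Lambda^\otimes$ fixed by $\cG$ is horizontal at every point of $\bM(k)$. In particular, the embedding is very good.
\end{theorem}

\begin{proof}
The group $\cG(\cO)$ acts on all the data of \S\ref{ss_connection} and fixes $s$. So it is enough to treat the image of $\dot x$ in $\bM_k$, for $x\in\Omega$. As $Z\to\bM_k$ is smooth, the local ring of $\bM_k$ at this point, modulo the square of its maximal ideal, injects into $R/\fm^2$. We may therefore check horizontality over $W(R/\fm^2)$.

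Take $\xi$ as in Proposition \ref{prop_lift}, and put $\widehat X=\psi(\xi)$. The Witt components of $\widehat X$ tend to zero $\fm$-adically, so $\widehat X$ is a lift of $X$ to Zink's ring. By Lemma \ref{lem_witt}(1), it reduces to $[X]$ over $R/\fm^2$. Hence $\iota_{\widehat X}$ reduces to $c$. Put
\[
s'=\iota_{\widehat X}^{-1}(\tilde s)\in(\varphi^*\Lambda_x)^\otimes\otimes W(\widehat R).
\]
We must show that $s'\equiv s$ modulo $\mathfrak w$.

Let $\theta=\varphi\circ\psi$, extended degree by degree to a ring homomorphism
\[
\theta:\prod_{\beta\in Q^+}P_\beta[1/p]\longrightarrow\prod_{\beta\in Q^+}W(R)_{p\beta}[1/p].
\]
The tensor $s$ is defined over $\mathbb Z_p$, and it is fixed by $\mathbf g$. So \eqref{eq_iota} and \eqref{eq_h} give
\begin{equation}\label{eq_sprime}
s'=\theta(1+\xi)^{-1}s=\theta(\mathbf h)^{-1}\theta(\mathbf g)^{-1}s=\theta(\mathbf h)^{-1}s .
\end{equation}
Since $W(\widehat R)$ has no $p$-torsion, it follows that
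\[
s'=s+\sum_{0\ne\beta\in Q^+}s'_{p\beta},\qquad s'_{p\beta}\in(\varphi^*\Lambda_x)^\otimes\otimes W(R)_{p\beta}.
\]

Fix $\beta\neq0$. The Witt components of $s'_{p\beta}$ have degrees $p\beta,p^2\beta,\dots$. If $\fm/\fm^2$ vanishes in all these degrees, then $s'_{p\beta}\equiv0$ modulo $\mathfrak w$.

Otherwise, Proposition \ref{prop_degree} shows that $\beta=d\delta$ with $2d\kappa\preceq\lambda+\lambda^*$. Apply Lemma \ref{lem_witt}(2) to the matrix entries of $p\,\mathbf h_\gamma$, as Proposition \ref{prop_lift} allows. We obtain
\[
\theta(\mathbf h_\gamma)\in\End(\varphi^*\Lambda_x)\otimes\mathfrak w\qquad\text{for all }0\ne\gamma\le\beta .
\]
By \eqref{eq_sprime}, $s'_{p\beta}$ is obtained by applying to $s$ a polynomial in the entries of these matrices, with integral coefficients and no constant term. Moreover $s\in(\varphi^*\Lambda_x)^\otimes$. Hence $s'_{p\beta}\equiv0$ modulo $\mathfrak w$ in this case too, and the proof is complete.
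\end{proof}

\begin{corollary}\label{cor_KP}
Let $p>2$, and let $c$ be defined as in \cite[Lemma 5.1.15]{KPZ}. The construction in \cite[3.2.12]{KP}, and with it \cite[Lemma 3.2.14, Propositions 3.2.17 and 3.3.13, Theorem 4.2.7]{KP}, is valid for every good embedding satisfying the other hypotheses of those statements. In the results of \cite{KPZ}, the hypothesis ``very good'' may be replaced by ``good''.
\end{corollary}

\begin{proof}
By \cite[\S1.3]{KPZ}, the listed statements hold once the embedding is assumed to be very good. Now apply Theorem \ref{thm_main}.
\end{proof}

\begin{remark}
The proof does not determine the tangent spaces of $\bM_k$, and it produces no curves in $\bM_k$. It uses only the inequality of Lemma \ref{lem_lattice}. For this reason it applies equally in type $D^{\mathbb H}$ and at Iwahori level, where the criterion of spanning by curves is not available.
\end{remark}

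\end{document}
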